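# Stable reward sharing with subadditive projects: factor 3 in general, factor 2 asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich and Sekar showed that, for projects with subadditive valuations, an LP-based α-approximation to welfare yields a (2α, 2α)-core stable solution, and hence a (4, 4)-core. They also proved a lower bound of 2 in each criterion. We improve the reduction to (α+1, α+1) and compute a (3, 3)-core for every instance. We reach the optimal (2+o(1), 2+o(1)) whenever the number of projects is sublinear in the number of agents. The same guarantee holds whenever every project is worth a vanishing fraction of the optimum. Finally, for every instance we obtain the essentially optimal welfare factor 2+ε with a stability factor depending only on ε.

## 1. Introduction

### Model

There is a set 𝒩 of n agents, and there are m projects. Project k has a valuation v_k: 2^𝒩 → ℝ₊ that is monotone and subadditive, with v_k(∅) = 0.

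An *allocation* A = (A_1, …, A_m) consists of disjoint sets of agents and may leave some agents unassigned. Its welfare is SW(A) = Σ_k v_k(A_k), and OPT is the maximum welfare. For a vector p we write p(T) = Σ_{i∈T} p_i.

A *solution* is an allocation S of all the agents together with payments π ≥ 0. It is *stable* if

$$\pi(S_k\cup T)\ \ge\ v_k(S_k\cup T)\qquad\text{for all projects } k \text{ and all } T\subseteq\mathcal N .$$

It is an *(α, c)-core* if it is stable, π(𝒩) ≤ α·SW(S), and SW(S) ≥ OPT/c. As noted in [1], rescaling such payments makes them exactly budget balanced and stable up to a factor α.

The configuration LP has a variable x_{k,S} for each project k and each nonempty set S:

$$\max\ v(x):=\sum_{k,S}x_{k,S}\,v_k(S)\quad\text{s.t.}\quad \sum_S x_{k,S}\le 1\ \ \forall k,\qquad \sum_k\sum_{S\ni i}x_{k,S}\le 1\ \ \forall i,\qquad x\ge0 .$$

Its dual is

$$\min\ p(\mathcal N)+\sum_k z_k\quad\text{s.t.}\quad p(S)+z_k\ge v_k(S)\ \ \forall k,S,\qquad p,z\ge 0 .$$

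Let L ≥ OPT be their common value. We assume L > 0, since otherwise all valuations vanish.

As in [1], valuations are accessed through value and demand queries. A demand query at prices p ≥ 0 returns a set maximizing v_k(T) − p(T). With these queries, the ellipsoid method finds in polynomial time an optimal dual solution and an optimal primal solution of polynomial support [3].

### Previous results

Anshelevich and Sekar [1] proved the following.

* Any allocation of welfare at least L/α can be turned into a (2α, 2α)-core. With Feige's factor-2 rounding [4], this gives a **(4, 4)-core**.
* Anonymous subadditive valuations admit a (2, 2)-core.
* Even with two projects, a (2−ε, c)-core need not exist for any c, and an (α, 2−ε)-core need not exist for any fixed α.

I know of no later improvement on (4, 4) for general subadditive valuations. The two-price equilibria of Feldman, Shabtai and Wolfenfeld [5] are a related notion, but their constant guarantees for subadditive valuations concern identical items.

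### New results

**Theorem 1 (black box).** Suppose an algorithm returns, on every subadditive instance, an allocation of welfare at least 1/α times the LP value. Then one call to it and deterministic polynomial additional work yield an (α+1, α+1)-core.

Unlike the reduction in [1], ours calls the algorithm on a modified instance.

Let β = max_k v_k(𝒩)/L. Note that β ≤ max_k v_k(𝒩)/OPT.

**Theorem 2 (main result).** For every subadditive instance, a (ρ, ρ)-core can be computed in expected polynomial time, where

$$\rho=\min\Big\{\,3,\ \ 2+6\sqrt{m/n},\ \ 2+9\beta^{1/4}\Big\}.$$

Its payments total L, and its welfare is at least L/ρ.

**Theorem 3 (optimal welfare factor).** For every subadditive instance and every ε ∈ (0, 1], a (108/ε², 2+ε)-core can be computed in expected time polynomial in the input and 1/ε.

In Theorems 2 and 3 the guarantee always holds; only the running time is random.

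The constant 2 is best possible in three places (Section 6):

* in both criteria when m = o(n);
* in the stability criterion when β = o(1);
* in the welfare criterion of Theorem 3.

I do not determine the best stability factor over all instances. It now lies between 2 and 3.

### Approach

The dual solution stabilizes any allocation in which every project with z_k > 0 is nonempty. The algorithm of [1] deals with empty projects after rounding and loses a second factor of 2.

We instead write nonemptiness as a single budget constraint. The LP optimum satisfies this constraint, and Feige's rounding spends only half the budget on average. This gives the factor 3. The factor 2+o(1) comes from showing that the rounding rarely exceeds the budget.

## 2. Stability as a budget constraint

For a set Q of projects, define the *budget* and the *costs*

$$B=n-|Q|,\qquad d_k(T)=\begin{cases}\max\{|T|-1,\,0\}& k\in Q,\\ |T| & k\notin Q.\end{cases}$$

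Each d_k is monotone. It is also superadditive:

$$d_k(X\cup X')\ \ge\ d_k(X)+d_k(X')\qquad\text{for disjoint } X,X'. \tag{1}$$

Write d(A) = Σ_k d_k(A_k) and d(x) = Σ_{k,S} x_{k,S} d_k(S). The number of agents assigned by A equals d(A) plus the number of nonempty projects in Q. Therefore

$$\#\{\text{unassigned agents}\}-\#\{k\in Q: A_k=\emptyset\}\ =\ B-d(A). \tag{2}$$

Call A *Q-feasible* if d(A) ≤ B.

The payments in the next lemma are the "naive dual payments" of [1].

**Lemma 4.** Let (p, z) be dual feasible and let Q = {k : z_k > 0}. Any Q-feasible allocation A extends, in polynomial time, to a stable solution with welfare at least SW(A) and total payment p(𝒩) + Σ_k z_k.

*Proof.* By (2), we can give a distinct unassigned agent to each empty project of Q. Assign the remaining agents arbitrarily, and call the result S. By monotonicity, SW(S) ≥ SW(A).

For i ∈ S_k set π_i = p_i + z_k/|S_k|. Every empty project has z_k = 0, so π(S_k) = p(S_k) + z_k for all k. This gives the stated total. Since π ≥ p,

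$$\pi(S_k\cup T)\ \ge\ p(S_k\cup T)+z_k\ \ge\ v_k(S_k\cup T). \qquad\square$$

**Lemma 5.** Let x and (p, z) be optimal, and let Q = {k : z_k > 0}. Then 0 ≤ d(x) ≤ B. If B = 0, a Q-feasible allocation of welfare L can be found in polynomial time.

*Proof.* Complementary slackness gives Σ_S x_{k,S} = 1 for every k ∈ Q. All sets S in the LP are nonempty, so

$$d(x)=\sum_{k,S}x_{k,S}|S|-|Q|\ \le\ n-|Q|=B .$$

If B = 0, then |Q| = n and d(x) = 0. So x is supported on pairs (k, {i}) with k ∈ Q, and it is a fractional perfect matching between Q and 𝒩 of weight L. The bipartite matching polytope is integral, so a maximum-weight perfect matching is the required allocation. □

**Lemma 6.** Let Q be any set of projects with B ≥ 1, and put

$$r(A)=\max\{1,\lceil d(A)/B\rceil\}.$$

From any allocation A we can compute in polynomial time a Q-feasible allocation of welfare at least SW(A)/r(A).

*Proof.* Mark one agent in each nonempty A_k with k ∈ Q. Exactly d(A) assigned agents remain unmarked. Partition these into r = r(A) groups G_1, …, G_r of size at most B, and then add all marked agents to G_1.

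Let A^j be the allocation (A_k ∩ G_j)_k. The cost d_k(A_k ∩ G_j) is at most the number of unmarked agents in A_k ∩ G_j. Hence d(A^j) ≤ B for every j. By subadditivity, Σ_j SW(A^j) ≥ SW(A). Return the best A^j. □

## 3. Proof of Theorem 1

We charge a uniform price for the budget and then split. A similar device is used in [2] to maximize a single subadditive function under a cardinality constraint.

Take optimal x and (p, z), and let Q = {k : z_k > 0}. By Lemma 4 it suffices to find a Q-feasible allocation of welfare at least L/(α+1). By Lemma 5 we may assume B ≥ 1. Define

$$t=\frac{L}{(\alpha+1)B},\qquad u_k(T)=\max_{X\subseteq T}\{v_k(X)-t\,d_k(X)\}.$$

**The u_k form a subadditive instance.** Each u_k is monotone, and u_k(∅) = 0. Let X attain the maximum for T ∪ T′. Split X into X ∩ T ⊆ T and X∖T ⊆ T′. Subadditivity of v_k and (1) give u_k(T ∪ T′) ≤ u_k(T) + u_k(T′).

**Their oracles can be simulated.** For prices q ≥ 0,

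$$\max_T\{u_k(T)-q(T)\}=\max_X\{v_k(X)-t\,d_k(X)-q(X)\},$$

and any maximizer on the right is also a maximizer on the left.

* For k ∉ Q, the right side is one demand query to v_k, with every price raised by t.
* For k ∈ Q, we have d_k(X) = min_i |X∖{i}|. So n demand queries suffice: the i-th raises every price except that of agent i.

Now take q to be zero on T and larger than v_k(𝒩) outside T. The same procedure returns u_k(T) and a subset of T attaining it.

**The call.** The vector x is feasible for the LP of the new instance. By Lemma 5, its value there is at least

$$v(x)-t\,d(x)\ \ge\ L-tB\ =\ \alpha tB .$$

The algorithm therefore returns an allocation (T_k) with Σ_k u_k(T_k) ≥ tB. Let A_k ⊆ T_k attain u_k(T_k). Then

$$SW(A)\ \ge\ tB+t\,d(A)\ =\ tB\Big(1+\frac{d(A)}B\Big)\ \ge\ tB\cdot r(A).$$

Lemma 6 now gives a Q-feasible allocation of welfare at least tB = L/(α+1). □

## 4. A rounding that leaves agents unassigned

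The construction below is Feige's guiding-graph rounding [4], carried out on an infinite tree. MacRury et al. [6] recently gave a related branching-process implementation. Property (a) is Feige's symmetry. Property (b) is the additional fact we need. We prove both.

**Lemma 7.** Let y be feasible for the LP and let 0 < η < 1. In expected time polynomial in n, m, the size of y and 1/η, we can sample an allocation A and sets R_1, …, R_m with the following properties.

The sets R_k are independent, with Pr[R_k = S] = (1−η) y_{k,S} for every S ≠ ∅. Moreover:

**(a)** A_k ⊆ R_k, and A_k has the same distribution as R_k∖A_k.

**(b)** The number F of unassigned agents satisfies Pr[F < K] ≤ K/(ηn) for every integer K ≥ 0.

*Proof.*

**The tree.** Take the tree in which every vertex has exactly one incident edge of each colour 1, …, m. This is the Cayley graph of the free product of m groups of order two. For every edge, some colour-preserving automorphism exchanges its endpoints. Fix a vertex o.

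Label the edges independently. An edge of colour k gets the label S ≠ ∅ with probability (1−η) y_{k,S}, and gets ∅ otherwise. Let R_k be the label of the colour-k edge at o.

**Clusters.** For an agent i, keep only the edges whose labels contain i. Call the resulting components, including isolated vertices, the *i-clusters*. Let C_i be the vertex set of the i-cluster of o.

Let a_{k,i} be the probability that the label of a colour-k edge contains i. Then Σ_k a_{k,i} ≤ 1−η. A vertex at distance j from o is determined by the colours on its path from o. Hence

$$\mathbb E|C_i|\ \le\ \sum_{j\ge0}\Big(\sum_k a_{k,i}\Big)^j\ \le\ \frac1\eta. \tag{3}$$

The same bound holds at every vertex, so almost surely all clusters are finite.

**The allocation.** For each agent i and each i-cluster, independently choose a uniformly random vertex of the cluster as its root. Every edge of the cluster gives agent i to its endpoint farther from the root. Let A_k(w) be the set of agents that vertex w receives from its colour-k edge.

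The root of an i-cluster does not receive i. Every other vertex of the cluster receives i from exactly one edge. So A(w) is an allocation for every w. We output A = A(o).

To sample A, it suffices to explore C_1, …, C_n, drawing each edge label when it is first needed, and to choose the roots of these n clusters. By (3), we draw at most mn/η labels in expectation.

**Proof of (a).** Let o′ be the colour-k neighbour of o. The sets A_k(o) and A_k(o′) partition R_k. The law of the construction is invariant under the automorphism exchanging o and o′, so these two sets have the same distribution.

**Proof of (b).** Agent i is unassigned exactly when o is the root of C_i. Given the labels, these events are independent and have probabilities 1/|C_i|. Put μ = Σ_i 1/|C_i|. Then

$$\mathbb E\Big[\frac1{F+1}\,\Big|\,\text{labels}\Big]=\int_0^1\prod_i\Big(1-\frac{1-\xi}{|C_i|}\Big)d\xi\ \le\int_0^1e^{-\mu(1-\xi)}d\xi\ \le\ \frac1\mu\ \le\ \frac{\sum_i|C_i|}{n^2}.$$

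The equality uses 1/(F+1) = ∫₀¹ ξ^F dξ, and the last step is Cauchy–Schwarz. By (3), E[1/(F+1)] ≤ 1/(ηn). If F < K, then K/(F+1) ≥ 1. Markov's inequality now gives (b). □

The proof of (b) allows the clusters of different agents to be arbitrarily correlated. This matters because a single label may contain all the agents.

By (a) and subadditivity, 2·E v_k(A_k) ≥ E v_k(R_k). By (a) and (1), 2·E d_k(A_k) ≤ E d_k(R_k). Summing over k gives, for any Q,

$$\mathbb E\,SW(A)\ \ge\ \frac{1-\eta}{2}\,v(y),\qquad\qquad \mathbb E\,d(A)\ \le\ \frac{d(y)}2. \tag{4}$$

## 5. Proofs of Theorems 2 and 3

All our algorithms have the same form. Fix Q with B ≥ 1 and a target W > 0. Sample A by Lemma 7 until SW(A) ≥ W·r(A), and then apply Lemma 6. The result is Q-feasible and has welfare at least W.

To bound the number of samples, it suffices to show that

$$\mathbb E\,[\,SW(A)-W\,r(A)\,]\ \ge\ \delta L \tag{5}$$

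for some δ > 0. The quantity in brackets is always at most L. So (5) implies that it is nonnegative with probability at least δ, and the expected number of samples is at most 1/δ.

Throughout this section, x and (p, z) are optimal.

### 5.1 The factor 3

Let Q = {k : z_k > 0}. By Lemma 5 we may assume B ≥ 1. Take y = x, η = 1/(6n) and W = L/3.

For an integer D with 1 ≤ D ≤ n,

$$\lceil D/B\rceil\ \le\ 1+\frac{D-1}{B}\ \le\ 1+\Big(1-\frac1n\Big)\frac DB .$$

Thus r(A) ≤ 1 + (1−1/n)·d(A)/B, and this also holds when d(A) = 0. By (4) and Lemma 5, E d(A) ≤ B/2. Hence E r(A) ≤ 3/2 − 1/(2n), and

$$\mathbb E\,[SW(A)-W r(A)]\ \ge\ L\Big(\frac12-\frac1{12n}\Big)-\frac L3\Big(\frac32-\frac1{2n}\Big)=\frac{L}{12n}.$$

So (5) holds with δ = 1/(12n). Lemma 4 gives a stable solution with total payment L and welfare at least L/3.

### 5.2 Few projects

**Lemma 8.** Let 0 < s ≤ 1/6, and let Q be any set of at most s²n projects. A Q-feasible allocation of welfare at least L/(2+6s) can be found in expected time polynomial in the input and 1/s.

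*Proof.* Take y = x, η = s and W = L/(2+6s).

Since B ≥ n/2 and d(A) ≤ n, we always have r(A) ≤ 2. By (2), r(A) = 1 whenever F ≥ |Q|. Lemma 7(b) therefore gives

$$\mathbb E\,r(A)\ \le\ 1+\frac{|Q|}{sn}\ \le\ 1+s .$$

Together with (4),

$$\frac{\mathbb E\,[SW(A)-Wr(A)]}{L}\ \ge\ \frac{1-s}2-\frac{1+s}{2+6s}\ =\ \frac{s-3s^2}{2+6s}\ \ge\ \frac s6 .$$

This is (5) with δ = s/6. □

For the second bound of Theorem 2, put s = √(m/n), so that 1/s ≤ √n. If s > 1/6, the bound exceeds 3 and Section 5.1 applies. Otherwise apply Lemma 8 with Q = {k : z_k > 0}, followed by Lemma 4.

### 5.3 No dominant project

Let Q = {k : z_k > 0}, again with B ≥ 1, and put s = β^{1/4}. We may assume s ≤ 1/9, since otherwise the bound exceeds 3. Because L ≤ Σ_k v_k(𝒩), we have β ≥ 1/m. So 1/s is polynomially bounded.

Obtain y from x by setting to zero every x_{k,S} with d_k(S) > s³B. Since d(x) ≤ B, the deleted variables sum to at most s⁻³. Each of their sets has value at most βL = s⁴L. Hence v(y) ≥ (1−s)L.

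Take η = s and W = L/(2+9s). By (4),

$$\mathbb E\,SW(A)\ \ge\ (1-s)^2L/2\ \ge\ (1-2s)L/2 .$$

Let Y = Σ_k d_k(R_k), so that Y ≥ d(A). The summands of Y are independent and lie in [0, s³B]. Therefore

$$\mathbb EY\le(1-s)B,\qquad \operatorname{Var}Y\ \le\ s^3B\cdot\mathbb EY\ \le\ s^3B^2 .$$

Suppose r(A) − 1 = j ≥ 1. Then Y > jB, and so Y − EY > (j−1+s)B ≥ jsB. It follows that, in every outcome,

$$r(A)-1\ \le\ \frac{(Y-\mathbb EY)^2}{s^2B^2}.$$

Taking expectations gives E r(A) ≤ 1+s. Thus

$$\frac{\mathbb E\,[SW(A)-Wr(A)]}{L}\ \ge\ \frac{1-2s}2-\frac{1+s}{2+9s}\ =\ \frac{3s-18s^2}{4+18s}\ \ge\ \frac s6 .$$

So (5) holds, and Lemma 4 gives the third bound.

In all three cases the payments total L ≥ OPT. Choosing the case that attains the minimum gives welfare at least L/ρ, and hence a (ρ, ρ)-core. This proves Theorem 2. □

### 5.4 Proof of Theorem 3

We raise all prices until only a few projects need to be nonempty.

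Put s = ε/6 and K = ⌊s²n⌋, so that K+1 ≤ n. Let τ be the (K+1)-st largest of the z_k, or let τ = 0 if m ≤ K. Define

$$p'_i=p_i+\tau,\qquad z'_k=\max\{z_k-\tau,\,0\}.$$

For nonempty S we have p′(S) + z′_k ≥ p(S) + z_k, so (p′, z′) is dual feasible. Since (K+1)τ ≤ Σ_k z_k ≤ L, its objective value is at most

$$L+(n-K-1)\,\tau\ \le\ \frac{nL}{K+1}\ \le\ \frac{L}{s^2}\ =\ \frac{36L}{\varepsilon^2}.$$

The set Q = {k : z′_k > 0} has at most K ≤ s²n elements. Lemma 8 gives a Q-feasible allocation of welfare at least L/(2+ε) ≥ L/3. Lemma 4, applied to (p′, z′), stabilizes it with payments at most 108/ε² times its welfare. □

## 6. Tightness

**Two projects.** The following example is from [1], rescaled. Let v_1(𝒩) = 2, and let v_1(T) = 1 for every other nonempty T. Let v_2(T) = n^{−1/2} for every nonempty T. For n ≥ 2 we have OPT = 2.

* If all agents work on project 1, stability against project 2 forces π_i ≥ n^{−1/2} for every i. The payments are then at least √n/2 times the welfare.
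* Every other allocation has welfare at most 1 + n^{−1/2}, while stability forces π(𝒩) ≥ v_1(𝒩) = 2.

So an (α, c)-core with α < √n/2 has both α and c at least 2/(1 + n^{−1/2}). Theorem 2 is therefore asymptotically optimal in both criteria when m = o(n). The constant 2 in Theorem 3 also cannot be lowered.

**No dominant project.** We use a product construction of the kind used for integrality gaps in [4]. Let m ≥ 2 and 𝒩 = {1, …, m²}^m. A *k-slab* is the set of agents whose k-th coordinate has a given value. Let v_k(T) = 2 if T contains a k-slab, and let v_k(T) = 1 for every other nonempty T.

These valuations are monotone and subadditive. Giving each project one agent shows L ≥ m, so β ≤ 2/m. Slabs of different projects intersect, so OPT ≤ m+1.

Consider a stable solution with total payment P. The m² k-slabs partition 𝒩, so one of them receives at most P/m². Stability gives π(S_k) + P/m² ≥ 2. Summing over k gives P(1 + 1/m) ≥ 2m. Hence

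$$\frac{P}{SW(S)}\ \ge\ \frac{2m^2}{(m+1)^2},$$

which tends to 2. So the stability factor in Theorem 2 is also asymptotically optimal when β = o(1).

**What remains open.** It is open whether every subadditive instance has a (2, 2)-core. By Theorem 2, an instance with no (2+ε, 2+ε)-core must have more than ε²n/36 projects. It must also have a single project worth more than (ε/9)⁴·OPT.

## References

[1] E. Anshelevich and S. Sekar. Computing stable coalitions: Approximation algorithms for reward sharing. arXiv:1508.06781, 2015.

[2] A. Badanidiyuru, S. Dobzinski and S. Oren. Optimization with demand oracles. *ACM Conference on Electronic Commerce*, 2012.

[3] S. Dobzinski, N. Nisan and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. *Mathematics of Operations Research* 35(1):1–13, 2010.

[4] U. Feige. On maximizing welfare when utility functions are subadditive. *SIAM Journal on Computing* 39(1):122–142, 2009.

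[5] M. Feldman, G. Shabtai and A. Wolfenfeld. Two-price equilibrium. arXiv:2112.08215, 2021.

[6] C. MacRury, R. Neogi, K. Pashkovich, S. Singla, S. M. Sundaram and C. Swamy. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050, 2026.
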